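\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}
\title[A short route to extreme values of the zeta function]
{A short route to extreme values of the Riemann zeta function and its argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bondarenko and Seip on large values of $|\zeta(1/2+it)|$. The resonator is obtained from the Fourier transform of the square root of a probability density, and no combinatorial construction is needed. The proof shows that the maximum of $\Real\zeta(1/2+it)$ on $T^\beta\le t\le T$ is at least $\exp\big(c\sqrt{\log T\log\log\log T/\log\log T}\big)$ when $0\le\beta<1$, $c<\sqrt{2(1-\beta)}$, and $T$ is large. It therefore also covers the improvement due to de la Bret\`eche and Tenenbaum. The conditional bounds of Bondarenko and Seip for $S(t)$ and $S_1(t)$ follow from the same resonator.
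\end{abstract}

\maketitle

\section{Introduction}

This paper presents a form of the resonance method in which large values of $\zeta(1/2+it)$ are deduced from Plancherel's theorem and one sum over primes. We write $\log_2 T:=\log\log T$, $\log_3T:=\log\log\log T$, and
\[ \lambda(T):=\sqrt{\frac{\log T\log_3 T}{\log_2 T}}. \]
Our main purpose is to give a simple proof of the following result.

\begin{theorem}\label{thm:zeta}
Suppose that $0\le\beta<1$ and $0<c<\sqrt{2(1-\beta)}$. Then, for all sufficiently large $T$,
\[ \max_{T^\beta\le t\le T}\Real\zeta\Big(\frac12+it\Big)\ge \exp\big(c\lambda(T)\big). \]
\end{theorem}

The same bound then holds for $|\zeta(1/2+it)|$. For the modulus, it was proved by Bondarenko and Seip, first for $c<\sqrt{\min(1/2,1-\beta)}$ in \cite{BS1} and then for $c<\sqrt{1-\beta}$ in \cite[Theorem~1]{BS2}. De la Bret\`eche and Tenenbaum \cite{BT} reached $c<\sqrt{2(1-\beta)}$ by resonating $|\zeta(1/2+it)|^2$ against nearly extremal sets for GCD sums. Yang and Zhao \cite{YZ} recently treated the real part for $c<\sqrt{1-\beta}$ and asked whether the factor $\sqrt2$ can be gained there as well. Theorem~\ref{thm:zeta} shows that it can.

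We next consider
\[ S(t):=\frac1\pi\Imag\log\zeta(1/2+it)\quad\text{and}\quad S_1(t):=\int_0^tS(\tau)\,d\tau, \]
where $\log\zeta(s)$ is given by its Dirichlet series for $\Real s>1$ and is continued to the left along horizontal lines. The values assigned to $S$ at ordinates of zeros will play no role. With little extra work, we recover \cite[Theorem~2]{BS2}.

\begin{theorem}\label{thm:S}
Suppose that the Riemann hypothesis holds and that $0\le\beta<1$. Then, for all sufficiently large $T$,
\begin{align}
\label{eq:S} \sup_{T^\beta\le t\le T}|S(t)|&\gg_\beta\lambda(T),\\
\label{eq:S1} \max_{T^\beta\le t\le T}S_1(t)&\gg_\beta\frac{\lambda(T)}{\log_2T}.
\end{align}
\end{theorem}

These bounds exceed those of Montgomery \cite{M} and Tsang \cite{Ts} by a factor $\sqrt{\log_3T}$. Versions with either sign, which we do not pursue, can be found in \cite{CM,Z}.

The proofs in \cite{BS1,BS2,BT} build on Soundararajan's resonance method \cite{So} and Aistleitner's long resonators \cite{A}, and they follow a common plan. One divides the primes into blocks and forms a set of integers by restricting the number of prime factors in each block. One then counts this set, shows that it carries a large GCD type sum, and checks that the sum survives a truncation. Finally, one merges nearby integers in order to control the off-diagonal terms in the mean square of the resonator.

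We construct no such set. We take a random variable $\sum_p e_p\log p$ with independent $e_p\in\{-1,0,1\}$, smooth its distribution to get a density $g^2$, and use $|\widehat g|^2/2\pi$ as the resonator. Its integral is exactly $1$, however the frequencies may cluster. Counting is replaced by an estimate for $\int g^{2-2\delta}$, which is bounded by an Euler product. This estimate shows only that the unwanted values of $t$ have mass $O(\exp(-c_0(\log T)^{3/4}))$. That is enough, because we replace $\zeta(s)$ by a Dirichlet polynomial of length just $\exp((\log T)^{2/3})$. The only information about primes that we need is Mertens's estimate $\sum_{p\le x}(\log p)/p=\log x+O(1)$.

Several ingredients are borrowed. The weights $\sqrt{q_p}$ below are, up to the choice of parameters, those of \cite{BS1}. The square root defining $g$ and the use of the Cauchy--Schwarz inequality in Lemma~\ref{lem:coeff} are a continuous form of the merging step of that paper. The gain of $\sqrt2$ from allowing three exponents for each prime was found in \cite{BT}. Untruncated products were used as resonators on the line $\Real s=1$ by Aistleitner, Mahatab, and Munsch \cite{AMM}. Inequality \eqref{eq:uncertainty} is an elementary substitute for the Hausdorff--Young inequality, and using it with an exponent near $2$ is in the spirit of Rankin's trick and of Hirschman's entropic uncertainty principle \cite{H}. Square roots of probability vectors on $\mathbb Z$ and entropies also occur in the recent preprint \cite{X} on the range $1/2<\Real s\le1$; we have not compared its arguments with ours in detail. No result from these papers is assumed below.

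Section~\ref{sec:conv} reduces both theorems to statements about short Dirichlet polynomials, and Section~\ref{sec:res} produces large values of such polynomials. The theorems are deduced in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\section{A convolution formula for $\zeta(s)$ and $\log\zeta(s)$}\label{sec:conv}

For $L\ge2$, we set
\[ K(u):=\frac{1-\cos Lu}{\pi Lu^2}\quad\text{and}\quad w(n):=\max\Big(1-\frac{\log n}{L},0\Big). \]
The Fej\'er kernel $K$ is nonnegative and has integral $1$. Formulas of the following kind go back to Selberg \cite{S} and Montgomery \cite{M}, and they are also the starting point of \cite{BS2}. By moving only a finite part of the contour, we stay away from the point $s=1$.

\begin{lemma}\label{lem:conv}
Let $Z(s)$ be either $\zeta(s)$ or, assuming the Riemann hypothesis, $\log\zeta(s)$. Write $Z(s)=\sum a_nn^{-s}$ for $\Real s>1$. Then, uniformly for $1/2\le\sigma\le2$, $L\ge 2$, and $t\ge e^L$,
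\begin{equation}\label{eq:conv}
\int_{-t/2}^{t/2}Z(\sigma+i(t+u))K(u)\,du=\sum_{n}a_nw(n)n^{-\sigma-it}+O(1).
\end{equation}
\end{lemma}

\begin{proof}
We use the crude bound
\begin{equation}\label{eq:crude}
\int_{1/2}^3|Z(\alpha+iv)|\,d\alpha\ll v,\qquad v\ge2.
\end{equation}
For $\zeta(s)$, it follows from $\zeta(s)=s/(s-1)-s\int_1^\infty\{x\}x^{-s-1}dx$. For $\log\zeta(s)$, it follows from the classical formula
\[ \log\zeta(\alpha+iv)=\sum_{|\Imag\rho-v|\le1}\log(\alpha+iv-\rho)+O(\log v),\qquad 1/2\le\alpha\le2, \]
in which the sum runs over $O(\log v)$ zeros $\rho$ \cite[Theorems 9.2 and 9.6(B)]{T}.

The entire function $k(z):=(e^{Lz}-2+e^{-Lz})/(Lz^2)$ satisfies $k(iu)=2\pi K(u)$, and $k(z)\ll e^L|z|^{-2}$ for $0\le\Real z\le1$. Since $\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{xz}z^{-2}dz=\max(x,0)$ for real $x$, termwise integration gives
\[ \sum_na_nw(n)n^{-\sigma-it}=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}Z(\sigma+it+z)k(z)\,dz. \]
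The range $|\Imag z|>t/2$ contributes $O(e^L/t)=O(1)$. We replace the remaining segment by the other three sides of the rectangle $0\le\Real z\le1$, $|\Imag z|\le t/2$. The integrand is analytic in this rectangle, except that $\log\zeta$ may have finitely many logarithmic singularities on the left side; indentations around these contribute nothing in the limit. The horizontal sides contribute $O(e^L/t)$ by \eqref{eq:crude}, and the left side gives the integral in \eqref{eq:conv}.
\end{proof}

\section{The resonator and its properties}\label{sec:res}

Throughout this section, $\beta$ and $\kappa$ are fixed positive numbers with $\beta+\kappa<1$, and $T\to\infty$. We set
\[ y:=\frac{\kappa\log T\log_2T}{2\log_3T}\quad\text{and}\quad\delta:=(\log T)^{-1/4}. \]
Let $P$ be the set of primes in $(y\log y,\,y^2]$. For $p$ in $P$, put
\[ q_p:=\frac{y}{p\,(\log(p/y))^2}\quad\text{and}\quad b(p):=2\sqrt{\frac{q_p(1-2q_p)}{p}}. \]
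Both quantities tend to $0$, uniformly on $P$. We set $b(n):=\prod_{p\mid n}b(p)$ if $n$ divides $\prod_{p\in P}p$, and $b(n):=0$ otherwise.

We define a function $f$ on the positive rationals by
\[ f\Big(\prod_{p\in P}p^{e_p}\Big):=\prod_{p\in P:\ e_p=\pm1}\sqrt{q_p}\ \prod_{p\in P:\ e_p=0}\sqrt{1-2q_p},\qquad e_p\in\{-1,0,1\}, \]
and by $f(r):=0$ for all other $r$. Then
\begin{equation}\label{eq:f}
\sum_rf(r)^2=1\quad\text{and}\quad\sum_rf(r)f(nr)\ge\sqrt n\,b(n)
\end{equation}
for every positive integer $n$. Indeed, if $n$ divides $\prod_{p\in P}p$, then the second sum is a product over $P$, with factor $2\sqrt{q_p(1-2q_p)}$ when $p\mid n$ and factor $1$ when $p\nmid n$. For other $n$, the inequality is trivial.

The next lemma contains all the arithmetic that we need.

\begin{lemma}\label{lem:primes}
We have
\[ \sum_{p\in P}b(p)\sim\sqrt{2\kappa}\,\lambda(T)\quad\text{and}\quad\sum_rf(r)^{2-2\delta}\le T^{(\kappa+o(1))\delta}. \]
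\end{lemma}

\begin{proof}
Write $\ell:=\log y$, so that $\ell\sim\log_2T$. The function $1/(\log x\,\log(x/y))$ is decreasing and at most $1/\ell$ on $[y\ell,y^2]$. Mertens's estimate, partial summation, and the substitution $x=ye^u$ therefore give
\begin{align*}
A:=\sum_{p\in P}\frac1{p\log(p/y)}&=\int_{\log\ell}^{\ell}\frac{du}{u(u+\ell)}+O\Big(\frac1\ell\Big)\\
&=\frac1\ell\log\frac{\ell+\log\ell}{2\log\ell}+O\Big(\frac1\ell\Big)\sim\frac{\log_3T}{\log_2T}.
\end{align*}
The first assertion follows, because $\sum_{p\in P}b(p)\sim2A\sqrt y$.

Since $\log\ell<\log(p/y)\le\ell$, we have $\log(1/q_p)\sim\log(p/y)\to\infty$ and $\delta\log(1/q_p)\to0$, uniformly on $P$. Hence, by Bernoulli's inequality,
\[ (1-2q_p)^{1-\delta}+2q_p^{1-\delta}\le1+2q_p\big(q_p^{-\delta}-1+\delta\big)=1+(2+o(1))\,\delta q_p\log(p/y). \]
The product of the left-hand sides over $P$ is $\sum_rf(r)^{2-2\delta}$. This sum is thus at most $\exp((2+o(1))\delta yA)$, and $2yA\sim\kappa\log T$.
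\end{proof}

We now fix $\eta$ with $\beta+\kappa<\eta<1$ and set $H:=T^\eta$. Using the probability density $\Phi(x):=He^{-2H|x|}$, we define
\[ g(x):=\Big(\sum_rf(r)^2\,\Phi(x-\log r)\Big)^{1/2}\quad\text{and}\quad d\mu(t):=\frac1{2\pi}|\widehat g(t)|^2\,dt, \]
where $\widehat g(t):=\int_{\R}g(x)e^{-itx}dx$. We have $\int_{\R}g^2=1$ by \eqref{eq:f}, so $\mu$ is a probability measure by Plancherel's theorem. The next two lemmas show that $\mu$ resonates with $n^{-it}$ and that it is concentrated on
\[ I:=\{t\in\R:\ 3T^\beta\le|t|\le T/2\}. \]

\begin{lemma}\label{lem:coeff}
For every positive integer $n$, we have $\int_{\R}\cos(t\log n)\,d\mu(t)\ge\sqrt n\,b(n)$.
\end{lemma}

\begin{proof}
By Plancherel's theorem, the integral equals $\int_{\R}g(x)g(x+\log n)\,dx$. Since $g(x+\log n)^2=\sum_rf(nr)^2\Phi(x-\log r)$, the Cauchy--Schwarz inequality gives
\[ g(x)g(x+\log n)\ge\sum_rf(r)f(nr)\,\Phi(x-\log r). \]
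It remains to integrate over $x$ and apply \eqref{eq:f}.
\end{proof}

\begin{lemma}\label{lem:mass}
There is a constant $c_0>0$ such that $\mu(\R\setminus I)\ll\exp(-c_0(\log T)^{3/4})$.
\end{lemma}

\begin{proof}
We begin with large $|t|$. The function $g$ is positive, continuous, and piecewise smooth. Since $|\Phi'|=2H\Phi$ away from $0$, we have $|g'|\le Hg$ outside a finite set. Thus $\int_{\R}t^2d\mu(t)=\int_{\R}|g'|^2\le H^2$, and so
\[ \mu(\{|t|>T/2\})\le4T^{2\eta-2}. \]

For small $|t|$, we claim that, for every $U>0$,
\begin{equation}\label{eq:uncertainty}
\mu([-U,U])\le3U^\delta J,\quad\text{where}\quad J:=\int_{\R}g(x)^{2-2\delta}\,dx.
\end{equation}
The set $E:=\{x:g(x)^2>U\}$ has measure $|E|\le U^{\delta-1}J$. Write $g=g_1+g_2$ with $g_1:=g\mathbf 1_E$. Then $|\widehat{g_1}(t)|^2\le|E|$ by the Cauchy--Schwarz inequality, while $\int_{\R}g_2^2\le U^\delta J$ because $g_2^2\le U$. Using Plancherel's theorem for $g_2$, we get
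\[ \mu([-U,U])\le\frac1\pi\int_{-U}^U\big(|\widehat{g_1}(t)|^2+|\widehat{g_2}(t)|^2\big)dt\le\frac{2U}{\pi}|E|+2U^\delta J\le3U^\delta J, \]
which is \eqref{eq:uncertainty}. Now $x\mapsto x^{1-\delta}$ is subadditive and $\int_{\R}\Phi^{1-\delta}=H^{-\delta}/(1-\delta)$, so that
\[ J\le\frac{H^{-\delta}}{1-\delta}\sum_rf(r)^{2-2\delta}. \]
Taking $U=3T^\beta$ and using Lemma~\ref{lem:primes}, we find that
\[ \mu([-3T^\beta,3T^\beta])\ll T^{(\beta+\kappa-\eta+o(1))\delta}. \]
This proves the lemma, since $\beta+\kappa<\eta$ and $\delta\log T=(\log T)^{3/4}$.
\end{proof}

Both theorems will be obtained from the following consequence of these two lemmas.

\begin{lemma}\label{lem:max}
Suppose that $0\le d_n\le2$ for all $n$ and that $d_n=0$ when $\log n>(\log T)^{2/3}$. If $T$ is large enough, depending only on $\beta$ and $\kappa$, then there is a $t$ in $[3T^\beta,T/2]$ such that
\[ F(t):=\sum_n\frac{d_n}{\sqrt n}\cos(t\log n)\ge\sum_nd_nb(n)-1. \]
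\end{lemma}

\begin{proof}
The function $F$ is even, and $|F(t)|\le F(0)\le4\exp(\frac12(\log T)^{2/3})$. By Lemma~\ref{lem:coeff},
\[ \sum_nd_nb(n)\le\int_{\R}F\,d\mu\le\max_{t\in I}F(t)+2F(0)\,\mu(\R\setminus I). \]
The last term tends to $0$ by Lemma~\ref{lem:mass}.
\end{proof}

\section{Proof of Theorem~\ref{thm:zeta}}\label{sec:proof1}

Increasing $\beta$ slightly if necessary, we may assume that $\beta>0$. We choose $\kappa$ with $c^2/2<\kappa<1-\beta$ and take $L:=(\log T)^{2/3}$. Since $w(n)\ge1-(\log n)/L$ and $b(n)\ge0$ for all $n$, we have
\[ \sum_nw(n)b(n)\ge\sum_nb(n)\Big(1-\frac{\log n}L\Big)=\Big(1-\frac1L\sum_{p\in P}\frac{b(p)\log p}{1+b(p)}\Big)\prod_{p\in P}(1+b(p)). \]
By Lemma~\ref{lem:primes} and the bound $p\le y^2$, the sum over $p$ is $O(\lambda(T)\log_2T)=o(L)$. By the same lemma, and because $b(p)\to0$ uniformly, the product is $\exp((\sqrt{2\kappa}+o(1))\lambda(T))$.

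Let $t$ be the point of $[3T^\beta,T/2]$ given by Lemma~\ref{lem:max} with $d_n=w(n)$. Then $t\ge e^L$ for large $T$, so Lemma~\ref{lem:conv} yields
\[ \int_{-t/2}^{t/2}\Real\zeta(1/2+i(t+u))\,K(u)\,du\ge\exp\big((\sqrt{2\kappa}+o(1))\lambda(T)\big). \]
Here $t+u$ lies in $[T^\beta,T]$, and $K$ is nonnegative with integral at most $1$. Since $c<\sqrt{2\kappa}$, the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:S}}\label{sec:proof2}

We may again assume that $\beta>0$. We take $\kappa:=(1-\beta)/2$ and $L:=4\log y$. Then $L\asymp\log_2T$, and for $p$ in $P$ we have $1/4\le(\log p)/L\le1/2$ and $w(p)\ge1/2$. We use Lemma~\ref{lem:conv} with $Z(s)=\log\zeta(s)$, so that $a_n=1/j$ if $n$ is the $j$th power of a prime and $a_n=0$ otherwise.

\begin{proof}[Proof of \eqref{eq:S}]
Taking imaginary parts in \eqref{eq:conv} with $\sigma=1/2$, we get, for $t\ge e^L$,
\begin{equation}\label{eq:D}
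D(t):=-\sum_n\frac{a_nw(n)}{\sqrt n}\sin(t\log n)=\pi\int_{-t/2}^{t/2}S(t+u)K(u)\,du+O(1).
\end{equation}
As in \cite{Ts}, we pass to a difference, which turns the sines into cosines:
\[ D\Big(t-\frac1L\Big)-D\Big(t+\frac1L\Big)=\sum_n\frac{d_n}{\sqrt n}\cos(t\log n),\qquad d_n:=2a_nw(n)\sin\frac{\log n}{L}. \]
Since $w(n)=0$ for $\log n\ge L$, these $d_n$ satisfy the hypotheses of Lemma~\ref{lem:max}. Moreover, $d_p\ge\sin(1/4)$ for $p$ in $P$. By Lemmas~\ref{lem:max} and~\ref{lem:primes}, the difference is $\gg\lambda(T)$ for some $t$ in $[3T^\beta,T/2]$. Hence $|D(\tau)|\gg\lambda(T)$ for one of the points $\tau=t\pm1/L$. We have $[\tau/2,3\tau/2]\subset[T^\beta,T]$, so \eqref{eq:D} applied at $\tau$ gives \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:S1}]
We use Littlewood's formula \cite[Theorem 9.9]{T}
\[ \pi S_1(t)=\int_{1/2}^2\log|\zeta(\sigma+it)|\,d\sigma+O(1). \]
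Taking real parts in \eqref{eq:conv} and integrating over $1/2\le\sigma\le2$, we obtain, for $t\ge e^L$,
\[ \pi\int_{-t/2}^{t/2}S_1(t+u)K(u)\,du=\sum_{n}\frac{d_n}{\sqrt n}\cos(t\log n)+O(1), \]
where now $d_1:=0$ and $d_n:=a_nw(n)(1-n^{-3/2})/\log n$ for $n\ge2$. These $d_n$ also satisfy the hypotheses of Lemma~\ref{lem:max}, and $d_p\gg1/\log_2T$ for $p$ in $P$. By Lemmas~\ref{lem:max} and~\ref{lem:primes}, the right-hand side is at least a positive constant times $\lambda(T)/\log_2T$ for some $t$ in $[3T^\beta,T/2]$. Since $K$ is nonnegative with integral at most $1$, this gives \eqref{eq:S1}.
\end{proof}

\end{document}
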